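\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\KM}{\mathrm{KM}}
\newcommand{\GBC}{\mathrm{GBC}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Edge}{\mathrm{Edge}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathcal V}
\newcommand{\Cl}{\mathscr C}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\forces}{\Vdash}

\title[The class choice hierarchy does not collapse]{The class choice hierarchy does not collapse over Kelley-Morse set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

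\begin{document}

\begin{abstract}
We show that over Kelley-Morse set theory $\KM$, every level of the class choice scheme is strictly stronger than the one before. For each $n\geq 1$, every countable model of $\KM$ with class choice has an extension with the same sets that satisfies $\KM$ and class choice for $\Sigma^1_n$ assertions, but in which countable class choice fails for a $\Pi^1_n$ assertion. In this extension the $\Sigma^1_n$ formulas are closed under set quantifiers, while the $\Sigma^1_{n+1}$ formulas are not closed even under quantification over $\omega$. The construction also shows that class choice cannot be axiomatized over $\KM$ by sentences of bounded complexity.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{class choice scheme} $\CC$ asserts, for every second-order formula $\varphi$ and every class $A$, that if each $a\in A$ has a class $X$ with $\varphi(a,X)$, then there is one class $W$ whose slices satisfy $\varphi(a,W_a)$ for all $a\in A$. Restricting $\varphi$ to a complexity class $\Gamma$ gives the fragment $\CC(\Gamma)$, and taking $A=\kappa$ gives $\CC_\kappa$ and $\CC_\kappa(\Gamma)$. An existential class quantifier can be merged with the class being chosen, so $\CC(\Pi^1_n)$ is equivalent to $\CC(\Sigma^1_{n+1})$. The fragments therefore form a single hierarchy
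\[
\CC(\Sigma^1_1)\ \longleftarrow\ \CC(\Sigma^1_2)\ \longleftarrow\ \CC(\Sigma^1_3)\ \longleftarrow\ \cdots,
\]
whose first level is class choice for first-order formulas. Does this hierarchy collapse over Kelley-Morse set theory $\KM$? The analogous hierarchy for sets does, since over ZF the axiom of choice handles set-indexed families of any complexity. Consistency strength cannot separate the levels, because Marek \cite{Mar73} proved that $\KM+\CC$ is equiconsistent with $\KM$.

Gitman, Hamkins and Johnstone \cite{GHJ26} studied these fragments and showed, from a Mahlo cardinal, that $\KM$ does not prove the first of them. They also separated the full scheme from its set-indexed and parameter-free versions. Gitman, Hamkins and Karagila \cite{GHK21} showed, without large cardinals, that $\KM$ does not prove even the class Fodor principle, a consequence of $\CC(\Sigma^1_1)$. In all of these results choice fails for a first-order or $\Pi^1_1$ formula. To our knowledge it has remained open whether some level of the hierarchy implies the whole scheme over $\KM$.

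In second-order arithmetic, the comparison of fragments of the choice scheme goes back to the 1970s (see \cite{AM74}). The separation at every level was obtained recently by Kanovei and Lyubetsky \cite{KL24}, using generalized iterations of Jensen's forcing over $L$. We settle the problem for classes by a different method.

\begin{maintheorem}
If $\KM$ is consistent, then for no $n\geq1$ does $\KM+\CC(\Sigma^1_n)$ prove $\CC(\Sigma^1_{n+1})$. In fact, every countable model of $\KM+\CC$ has an extension with the same sets satisfying $\KM+\CC(\Sigma^1_n)+\neg\CC_\omega(\Pi^1_n)$.
\end{maintheorem}

Our starting point is the construction of \cite{GHK21}. There one adds a generic class function, shoots class clubs through classes read off from it, and takes the union of an $\omega$-chain of such extensions. Comprehension survives because truth in the union is definable at each stage. Choice fails because each stage contains only finitely many of the required clubs. Since being a club is a first-order property, the failure is at the bottom of the hierarchy.

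To move it upward, we use the clubs to make a forest of generic functions definable. The objects to be chosen are the nodes that are losing positions in a game of $n$ moves on this forest, and each stage contains only finitely many of them. A $\Pi^1_{n-1}$ formula cannot tell that a node is losing, so its witnesses can be built from nodes that are in unlimited supply.

Several other ingredients are borrowed. Forcing clubs through stationary sets goes back to \cite{BHK76,AS83}, and coding information by killing the stationary sets on which a $\diamondsuit$-sequence guesses correctly is a standard device. Our forests are versions of the back-and-forth trees of computable structure theory \cite{HW02}. The use of tags and a retagging lemma follows Steel \cite{Ste78}. Our chains may be viewed as generic filters for a hyperclass forcing, in the spirit of \cite{AF17}, although we need none of that theory.

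The method gives several further separations.

\begin{theorem}\label{thm:summary}
Suppose $\KM$ is consistent, and let $n\geq 1$.
\begin{enumerate}
\item $\KM+\CC$ is not axiomatized over $\KM$ by any set of $\Sigma^1_n$ sentences.
\item $\KM+\CC(\Sigma^1_n)$, together with set-indexed class choice for all formulas, does not prove $\CC(\Pi^1_n)$.
\item There is a model of $\KM$ in which the $\Sigma^1_n$ formulas are not closed under universal quantification over $\omega$, although all lower levels are closed under arbitrary set quantifiers.
\end{enumerate}
\end{theorem}

A failure of closure for $\Sigma^1_1$ under bounded quantifiers was obtained in \cite{GHJ26} from a measurable cardinal with an inaccessible above it. We shall also show that the positive half of the main theorem can be strengthened to dependent choice, if the ground model satisfies it, and that from an inaccessible cardinal the failing instance can be made parameter-free.

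\section{Second-order set theories and class forcing}\label{sec:background}

Models have the form $\V=\langle V,\in,\Cl\rangle$, where $V$ is the collection of sets and $\Cl$ the collection of classes. They need not be well-founded. G\"odel-Bernays set theory $\GBC$ consists of $\ZFC$ for sets, class extensionality, class replacement, global choice and first-order comprehension. The theory $\KM$ adds comprehension for all second-order formulas. A class $W$ \emph{codes} the family of its slices $W_a=\{x\mid (a,x)\in W\}$.

The $\Sigma^1_0$ formulas are those without class quantifiers. A $\Pi^1_k$ formula is the negation of a $\Sigma^1_k$ formula, and a $\Sigma^1_{k+1}$ formula has the form $\exists Y\pi$ with $\pi$ in $\Pi^1_k$. Blocks of like quantifiers can be contracted by pairing. The indices here are standard natural numbers, and set and class parameters are allowed unless we say otherwise.

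The dependent choice scheme $\DC_\Ord$ asserts that if $\forall X\exists Y\varphi(X,Y)$, then some class $W$ satisfies $\varphi(\langle W_\alpha\mid\alpha<\beta\rangle,W_\beta)$ for every ordinal $\beta$. Its restriction to formulas in $\Gamma$ is $\DC_\Ord(\Gamma)$.

We record a well-known consequence of class choice.

\begin{lemma}\label{lem:closure}
Assume $\GBC+\CC(\Sigma^1_n)$. For $k\leq n$, the $\Sigma^1_k$ formulas are closed, up to equivalence, under set quantifiers.
\end{lemma}

\begin{proof}
This is trivial for $k=0$. For $k\geq1$, an existential set quantifier can be absorbed into the leading class quantifier. Dually, the $\Pi^1_{k-1}$ formulas are closed under $\forall x$. Finally, $\forall x\exists Y\pi(x,Y)$ is equivalent by class choice to $\exists W\forall x\,\pi(x,W_x)$.
\end{proof}

We use the following standard fact (see \cite[\S4]{GHK21}). Assume $\GBC$, and let $\PP$ be a class partial order with a dense subclass in which every set-length descending sequence has a lower bound. Then $\PP$ is \emph{${<}\Ord$-distributive}: any coded set-indexed family of open dense classes has dense intersection. Moreover, its generic extensions $\V[G]=\langle V,\in,\Cl[G]\rangle$ have no new sets and satisfy $\GBC$.

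For such forcing we may take a \emph{$\PP$-name} to be simply a class $\dot X\subseteq\PP\times V$, with value $\dot X^G=\{x\mid\exists p\in G\ (p,x)\in\dot X\}$. The classes of $\V[G]$ are the values of these names. For first-order formulas with set parameters and names, the forcing relation is given by these clauses.
\begin{itemize}
\item $p$ forces $x\in y$, or $x=y$, if this is true.
\item $p\forces x\in\dot X$ if densely many $q\leq p$ lie below some $r$ with $(r,x)\in\dot X$.
\item $p\forces\varphi\wedge\psi$ if $p$ forces both, and $p\forces\neg\varphi$ if no $q\leq p$ forces $\varphi$.
\item $p\forces\exists x\,\varphi(x)$ if densely many $q\leq p$ force $\varphi(x)$ for some $x\in V$.
\end{itemize}
As usual, such a formula holds in $\V[G]$ exactly when some $p\in G$ forces it.

\section{Shooting class clubs along a forest}

From now on, fix a countable model $\V=\langle V,\in,\Cl\rangle$ of $\KM+\CC$ and a standard number $n\geq0$. All forests, partial orders and names are classes of $\V$.

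A \emph{forest} is a class $T$ of nodes, each with a \emph{rank} in $\{0,\dots,n+1\}$, in which every node $s$ of rank $k\leq n$ is assigned a \emph{parent} $s^-$ of rank $k+1$. We call $s$ a \emph{child} of $s^-$. The nodes of rank $n+1$ are the \emph{roots}. A node of any rank may be childless. A \emph{subforest} is a subclass closed under taking parents. We always require $V\setminus T$ to be a proper class, so that by global choice there is room for any class of new nodes.

We attach a generic function $F_t:\Ord\to V$ to each node $t$, and for each non-root $s$ we shoot a class club through
\[
\{\alpha\mid F_{s^-}(\alpha)\neq F_s\res\alpha\}.
\]

\begin{definition}
A condition $p\in\PP_T$ consists of a set-sized subforest of $T$, its \emph{support}, together with the following data.
\begin{enumerate}
\item For each $t$ in the support, a function $f_t$ whose domain is an ordinal.
\item For each non-root $s$ in the support, a closed set of ordinals $c_s$, which is empty or has a maximum, such that every $\alpha\in c_s$ satisfies
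\[
\alpha<\dom f_{s^-},\qquad \alpha\leq\dom f_s,\qquad f_{s^-}(\alpha)\neq f_s\res\alpha.
\]
\end{enumerate}
A stronger condition may enlarge the support, extend the functions $f_t$ and end-extend the sets $c_s$. A condition is \emph{flat of height $\gamma$} if every $f_t$ has domain $\gamma+1$ and every $c_s$ has maximum $\gamma$.
\end{definition}

As in \cite{GHK21}, adding the functions together with the clubs produces a dense closed subclass.

\begin{lemma}\label{lem:basic}
Let $T$ be a forest.
\begin{enumerate}
\item The flat conditions of height above any given ordinal are dense in $\PP_T$, and every set-length descending sequence of flat conditions has a flat lower bound.
\item If $S$ is a subforest of $T$ and $p\in\PP_T$, then $p\res S\in\PP_S$. If $q\leq p\res S$ in $\PP_S$, then $q\cup p\res(T\setminus S)$ is a condition below $p$ whose restriction to $S$ is $q$.
\end{enumerate}
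\end{lemma}

\begin{proof}
Given $p$, choose $\gamma>0$ above the domains of all its functions, and extend each $f_t$ arbitrarily to domain $\gamma$. Then put $f_t(\gamma)=\emptyset$ and add $\gamma$ to each $c_s$. This is a condition, because $f_s\res\gamma\neq\emptyset$.

Given a descending sequence of nontrivial flat conditions, take the coordinatewise union. If the heights are eventually constant, this is a flat condition. Otherwise, let $\gamma$ be their supremum. Each function in the union has domain $\gamma$, and we again put $f_t(\gamma)=\emptyset$ and add $\gamma$ to each $c_s$.

Statement (2) holds because $S$ is closed under parents, and the requirement on $c_s$ is preserved when $f_{s^-}$ is extended.
\end{proof}

So the facts of section \ref{sec:background} apply to $\PP_T$. A generic filter yields coded families of functions $F_t:\Ord\to V$ and class clubs $C_s$, the unions of the $f_t$ and the $c_s$. Let $\Edge(F,H,C)$ be the first-order assertion
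\begin{center}
$H$ is a function on $\Ord$, $C$ is a class club, and $F(\alpha)\neq H\res\alpha$ for all $\alpha\in C$.
\end{center}
By design, $\Edge(F_{s^-},F_s,C_s)$ holds for every non-root $s$. The next lemma says that the functions $F_t$ acquire no unintended edges.

\begin{lemma}\label{lem:edge}
Suppose $G\subseteq\PP_T$ is $\V$-generic, $t\in T$, and $\Edge(F_t,H,C)$ holds for classes $H,C\in\Cl[G]$. Then $H=F_s$ for some child $s$ of $t$ in $T$.
\end{lemma}

\begin{proof}
Otherwise, some $p$ forces that $\Edge(\dot F_t,\dot H,\dot C)$ holds and that $\dot H\neq\dot F_s$ for every child $s$ of $t$. Let $p_0\leq p$ be flat, with $t$ in its support. Using global choice, we construct flat conditions $p_0\geq p_1\geq\cdots$ of heights $\gamma_0<\gamma_1<\cdots$.

Given $p_m$, only a set of children of $t$ lie in its support. By distributivity, we may strengthen $p_m$ to decide, for each such child $s$, an ordinal at which $\dot H$ and $\dot F_s$ differ. Strengthen again to force into $\dot C$ an ordinal $\beta_m$ above $\gamma_m$ and above all these ordinals. Then decide $\dot H\res\beta_m$, say with value $h_m$, and extend to a flat condition $p_{m+1}$ of height above $\beta_m$.

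Let $\gamma=\sup_m\gamma_m=\sup_m\beta_m$ and $h=\bigcup_m h_m$. In the coordinatewise union of the $p_m$, every function has domain $\gamma$, and $f_s\neq h$ for every child $s$ of $t$ in the support. So we obtain a condition $q\leq p$ by putting $f_t(\gamma)=h$, putting $f_u(\gamma)=\emptyset$ for the other nodes $u$ of the support, and adding $\gamma$ to every $c_s$. This condition forces $\gamma\in\dot C$ and $\dot F_t(\gamma)=\dot H\res\gamma$, contrary to the choice of $p$.
\end{proof}

\section{Chains of class forcing extensions}

We shall force along an increasing chain of forests. Each node will carry a promise about the children it may receive later. Let $\kappa$ be an infinite regular cardinal of $V$, or $\Ord$, or the symbol $\infty$. ``Fewer than $\Ord$'' means set-many, and ``fewer than $\infty$'' imposes no restriction.

\begin{definition}
A \emph{tagging} of a forest is a class of its nodes, called \emph{marked}, such that every node of rank $0$ is marked and no marked node has a marked child. A tagged forest is \emph{$\kappa$-admissible}, or just \emph{admissible}, if it has fewer than $\kappa$ marked nodes of rank $n$. We write $T\sqsubseteq U$ if $T$ is a subforest of $U$ with the inherited tagging.
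\end{definition}

The partial order $\PP_T$ does not depend on the tagging. If tagged extensions of $T$ are pairwise disjoint outside $T$, then their union is again a tagged forest, since each node lies together with its parent in one of them. The union of two admissible such extensions is admissible.

For admissible $T$, we extend the forcing relation of $\PP_T$ to a relation $\forces_T$ for second-order formulas with set parameters and $\PP_T$-names. We keep the clauses of section \ref{sec:background} and add one more.
\begin{itemize}
\item $p\forces_T\exists Y\varphi(Y)$ if for every $q\leq p$ in $\PP_T$ there are an admissible $U\sqsupseteq T$, a condition $r\leq q$ in $\PP_U$ and a $\PP_U$-name $\dot Y$ such that $r\forces_U\varphi(\dot Y)$.
\end{itemize}
For each formula this relation is second-order definable in $\V$. So for fixed $T$ and fixed names it is a class, by comprehension. Induction on formulas shows that forcing passes to stronger conditions, and that $p$ forces whatever is forced densely below $p$.

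The relation is also invariant under isomorphisms of tagged forests, since any such isomorphism extends to a permutation of $V$, which renames the nodes of all forests at once. We use this to make extensions of $T$ disjoint outside $T$, always leaving a proper class of sets unused.

\begin{lemma}\label{lem:persist}
Suppose $T\sqsubseteq U$ are admissible, $p\in\PP_U$, and all names in $\varphi$ are $\PP_T$-names. Then $p\forces_U\varphi$ if and only if $p\res T\forces_T\varphi$.
\end{lemma}

\begin{proof}
We argue by induction on $\varphi$, for all $T$ and $U$ simultaneously. By lemma \ref{lem:basic}, restriction maps the conditions below any $q\in\PP_U$ onto the conditions of $\PP_T$ below $q\res T$. This handles atomic formulas, connectives and set quantifiers.

Suppose $p\forces_U\exists Y\psi(Y)$, and let $q\leq p\res T$ in $\PP_T$. The witnesses provided for the condition $q\cup p\res(U\setminus T)$ serve also for $q$. So $p\res T\forces_T\exists Y\psi(Y)$.

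Conversely, suppose $p\res T\forces_T\exists Y\psi(Y)$, and let $q\leq p$ in $\PP_U$. There are an admissible $S\sqsupseteq T$, a condition $r\leq q\res T$ in $\PP_S$ and a name $\dot Y$ with $r\forces_S\psi(\dot Y)$. We may assume $S\cap U=T$. Then $S\cup U$ is admissible, and $r'=r\cup q\res(U\setminus T)$ is a condition below $q$ with $r'\res S=r$. By induction, $r'\forces_{S\cup U}\psi(\dot Y)$.
\end{proof}

A \emph{pair} is $(T,p)$, where $T$ is admissible and $p\in\PP_T$. Put $(U,q)\leq(T,p)$ if $T\sqsubseteq U$ and $q\leq p$. A \emph{generic chain} is an external descending sequence $\langle(T_j,p_j)\mid j<\omega\rangle$ having a term in every dense collection of pairs that is definable over $\V$ with parameters. Since $\V$ is countable, every finite descending sequence extends to a generic chain. As usual, a generic chain also meets every definable collection that is dense below one of its terms.

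Given a generic chain, let $G_j$ consist of the conditions of $\PP_{T_j}$ lying above some $p_i$. By lemma \ref{lem:basic}(2), this filter is $\V$-generic for $\PP_{T_j}$, and $G_j=G_i\cap\PP_{T_j}$ for $i\geq j$. The \emph{model of the chain} is
\[
\V^+=\langle V,\in,\Cl^+\rangle,\qquad\text{where}\quad\Cl^+=\bigcup_{j<\omega}\Cl[G_j].
\]

\begin{lemma}\label{lem:truth}
A formula $\varphi$ with $\PP_{T_j}$-names holds of their values in $\V^+$ if and only if $p\forces_{T_j}\varphi$ for some $p\in G_j$.
\end{lemma}

\begin{proof}
By lemma \ref{lem:persist}, the right-hand side is unaffected by increasing $j$. We argue by induction on $\varphi$, for all $j$ simultaneously. The steps for atomic formulas, connectives and set quantifiers are the usual ones. The dense classes they require belong to $\Cl$, because $\V\models\KM$.

If $\exists Y\psi(Y)$ holds in $\V^+$, then a witness has a name $\dot Y$ at some stage $i\geq j$. By induction, some $p\in G_i$ forces $\psi(\dot Y)$, and hence $p\forces_{T_i}\exists Y\psi(Y)$.

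Conversely, suppose $p\in G_j$ forces $\exists Y\psi(Y)$, and choose $i\geq j$ with $p_i\leq p$. By lemma \ref{lem:persist}, every pair below $(T_i,p_i)$ forces this formula. So the pairs $(U,r)$ such that $r\forces_U\psi(\dot Y)$ for some $\dot Y$ are dense below $(T_i,p_i)$. One of them is on the chain, and by induction it provides a witness in $\V^+$.
\end{proof}

It follows that $p\forces_T\varphi$ exactly when $\varphi$ holds in the model of every generic chain beginning with $(T,p)$. Indeed, if $p$ does not force $\varphi$, then some $q\leq p$ forces $\neg\varphi$, and we may take $(T,q)$ as the next term. We shall use this characterization freely.

\begin{lemma}\label{lem:KM}
The model of every generic chain satisfies $\KM$.
\end{lemma}

\begin{proof}
Any finitely many classes of $\V^+$ lie in one $\V[G_j]$, which satisfies $\GBC$ and has the same sets. So $\V^+\models\GBC$. If $Z$ has the $\PP_{T_j}$-name $\dot Z$, then by lemma \ref{lem:truth} the collection $\{x\mid\V^+\models\varphi(x,Z)\}$ is the value of the name $\{(p,x)\mid p\forces_{T_j}\varphi(x,\dot Z)\}$, which belongs to $\Cl$.
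\end{proof}

The marks can be recovered inside $\V^+$. Let $\theta_0(F)$ be a tautology, and define
\[
\theta_{k+1}(F)\quad\Longleftrightarrow\quad\neg\exists H\,\exists C\,\bigl(\Edge(F,H,C)\wedge\theta_k(H)\bigr).
\]
Then $\theta_k$ is equivalent to a $\Pi^1_k$ formula. It says that $F$ is a losing position for the player about to move, in a game of at most $k$ moves along edges.

\begin{lemma}\label{lem:marks}
If $t\in T_j$ has rank $k$, then $\V^+\models\theta_k(F_t)$ if and only if $t$ is marked.
\end{lemma}

\begin{proof}
This is clear for $k=0$. Assume it for $k$, and let $t$ have rank $k+1$.

Suppose $t$ is marked and $\Edge(F_t,H,C)$ holds. Choose $i\geq j$ with $H,C\in\Cl[G_i]$. By lemma \ref{lem:edge}, $H=F_s$ for a child $s$ of $t$ in $T_i$. This child is unmarked, so $\theta_k(H)$ fails. Thus $\theta_{k+1}(F_t)$ holds.

Suppose $t$ is unmarked. Any admissible extension of $T_j$ remains admissible when we give $t$ one new marked child. By genericity, $t$ has a marked child $s$ in some $T_i$. Then $F_s$ and $C_s$ refute $\theta_{k+1}(F_t)$.
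\end{proof}

\section{The retagging lemma}

We show next that a $\Sigma^1_k$ formula cannot detect the marks on nodes of rank above $k$. When it matters, we display the tagging $L$ and the bound $\kappa$ by writing $\forces^\kappa_{T,L}$.

\begin{lemma}\label{lem:retag}
Let $k\leq n$. Suppose $L$ is a $\kappa$-admissible tagging and $L'$ a $\kappa'$-admissible tagging of the same forest $T$, and that they agree on all nodes of rank at most $k$. Then for every $p\in\PP_T$ and every $\Sigma^1_k$ or $\Pi^1_k$ formula $\varphi$ with $\PP_T$-names,
\[
p\forces^{\kappa}_{T,L}\varphi\quad\Longleftrightarrow\quad p\forces^{\kappa'}_{T,L'}\varphi.
\]
\end{lemma}

\begin{proof}
We use induction on $k$. The $\Pi^1_k$ case follows from the $\Sigma^1_k$ case by the clause for negation. For $k=0$, the forcing clauses mention neither the tagging nor the bound.

Let $k\geq1$, and let $\varphi$ be $\exists Y\pi(Y)$ with $\pi$ in $\Pi^1_{k-1}$. By symmetry it suffices to prove the forward implication. Given $q\leq p$, choose a $\kappa$-admissible extension $(U,M)$ of $(T,L)$, a condition $r\leq q$ and a name $\dot Y$ with $r\forces^\kappa_{U,M}\pi(\dot Y)$. Let
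\[
M'=L'\cup\{u\in M\mid u\text{ has rank less than }k\}.
\]

We check that $M'$ is a tagging of $U$. It contains every node of rank $0$. Suppose that it contains both $s$ and $s^-$. If $s^-$ has rank less than $k$, both nodes are in $M$. If $s^-$ has rank greater than $k$, both are in $L'$. If $s^-$ has rank $k$, then $s\in M$, while $s^-$ is in $L'$ and hence in $L\subseteq M$. Each case contradicts that $M$ and $L'$ are taggings.

Since $L$ and $L'$ agree below rank $k$, we have $M'\cap T=L'$. Since $k\leq n$, the nodes of rank $n$ in $M'$ are those in $L'$. So $(U,M')$ is a $\kappa'$-admissible extension of $(T,L')$. Finally, $M$ and $M'$ agree on ranks at most $k-1$, so by induction $r\forces^{\kappa'}_{U,M'}\pi(\dot Y)$, as required.
\end{proof}

Call an extension $U\sqsupseteq T$ \emph{harmless} if all its marked nodes of rank $n$ lie in $T$. A harmless extension of an admissible forest is admissible, however large it is.

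\begin{lemma}\label{lem:witness}
Suppose $p\forces_T\forall x\exists Y\pi(x,Y)$.
\begin{enumerate}
\item If $n\geq1$ and $\pi$ is $\Pi^1_{n-1}$, then there are a harmless $U\sqsupseteq T$ and a $\PP_U$-name $\dot W$ with $p\forces_U\forall x\,\pi(x,\dot W_x)$.
\item If $\kappa=\infty$, the same holds for every formula $\pi$, except that $U$ need not be harmless.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be the tagging of $T$. For every set $x$ and every $q\leq p$ in $\PP_T$, there are an admissible extension $(S,M)$ of $(T,L)$, a condition $r\leq q$ and a name $\dot Y$ with $r\forces_{S,M}\pi(x,\dot Y)$. In case (1), remove the marks from all nodes of $S\setminus T$ of rank at least $n$. Since $n\geq1$, the result is a tagging. It makes $S$ a harmless extension of $T$, and it agrees with $M$ on ranks at most $n-1$. By lemma \ref{lem:retag}, $r$ still forces $\pi(x,\dot Y)$.

Using $\CC$ in $\V$, choose such $S_e$, $r_e$ and $\dot Y_e$ for every triple $e=(x,q,\xi)$, where $q\leq p$ and $\xi\in\Ord$. The last coordinate serves only to provide many copies. Rename nodes so that the $S_e$ are pairwise disjoint outside $T$, and let $U$ be their union. In case (1) this is a harmless extension of $T$, and in either case it is admissible. By lemma \ref{lem:persist}, $r_e\forces_U\pi(x,\dot Y_e)$ whenever $e=(x,q,\xi)$.

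For each $x$, the conditions $r_{(x,q,\xi)}$ are predense below $p$ in $\PP_U$. To see this, let $r\leq p$ in $\PP_U$ and put $q=r\res T$. The support of $r$ is a set, so for some $e=(x,q,\xi)$ it is disjoint from $S_e\setminus T$. Then $r_e\leq q=r\res S_e$, and so $r_e$ is compatible with $r$ by lemma \ref{lem:basic}(2).

Thus, if $G\subseteq\PP_U$ is generic and contains $p$, then each $x$ has a triple $e=(x,q,\xi)$ with $r_e\in G$. Let $W_x=\dot Y_e^G$ for the least such triple in a fixed global well-order. This is a first-order definition of $W$ from $G$ and classes of $\V$, so there is a single name $\dot W$ for it. By lemma \ref{lem:truth}, $\forall x\,\pi(x,W_x)$ holds in the model of every generic chain beginning with $(U,p)$. So $p$ forces it.
\end{proof}

\section{The class choice hierarchy does not collapse}

The main theorem is the case $\kappa=\omega$ of the next result, together with Marek's theorem that $\KM+\CC$ is consistent if $\KM$ is.

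\begin{theorem}\label{thm:main}
Let $\V$ be a countable model of $\KM+\CC$, let $n\geq1$, and let $\kappa$ be an infinite regular cardinal of $\V$ or $\Ord$. Then $\V$ has an extension $\V^+\models\KM$ with the same sets in which
\begin{enumerate}
\item $\CC(\Sigma^1_n)$ holds;
\item $\CC_\kappa(\Pi^1_n)$ fails; and
\item $\CC_\lambda$ holds, for all formulas, for every $\lambda<\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $T_0$ consist of unmarked roots $t_i$, for $i<\kappa$. Let $\V^+$ be the model of a generic chain beginning with $T_0$ and the trivial condition. By lemma \ref{lem:KM}, it satisfies $\KM$.

For (1), it suffices to treat an instance $\forall x\exists Y\pi(x,Y)$ with $\pi$ in $\Pi^1_{n-1}$, since the index class and the leading existential quantifier can be absorbed. If the instance is true in $\V^+$, it is forced by some term of the chain, and hence by every pair below that term. By lemma \ref{lem:witness}(1), the pairs forcing $\forall x\,\pi(x,\dot W_x)$ for some name $\dot W$ are dense below that term. One of them is on the chain, so $\V^+$ has the required class.

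For (2), consider the $\Pi^1_n$ formula
\begin{equation}\label{eq:instance}
\Edge(F_{t_i},H,C)\wedge\theta_n(H),\tag{$*$}
\end{equation}
in the variables $i$, $H$ and $C$, with the coded sequence $\langle F_{t_i}\mid i<\kappa\rangle$ as parameter. Each $t_i$ is unmarked, so by lemma \ref{lem:marks} every $i<\kappa$ has witnesses $H$ and $C$. Suppose that a coded sequence $\langle H_i,C_i\mid i<\kappa\rangle$ of witnesses belongs to $\V^+$. It lies in a single $\V[G_j]$. By lemma \ref{lem:edge}, applied to $T_j$, each $H_i$ is $F_{s_i}$ for a child $s_i$ of $t_i$ in $T_j$. By lemma \ref{lem:marks}, each $s_i$ is marked. So every $t_i$ has a marked child in $T_j$. This gives $\kappa$ many marked nodes of rank $n$, contradicting admissibility.

For (3), suppose $p\forces_T\forall\alpha{<}\lambda\,\exists Y\varphi(\alpha,Y)$. By genericity, it suffices to find a pair below $(T,p)$ forcing that there is a coded sequence of witnesses. Let $D_\alpha$ be the class of $q\in\PP_T$ for which there are an admissible $S\sqsupseteq T$, a condition $r\in\PP_S$ and a name $\dot Y$ with
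\[
q\leq r\res T\qquad\text{and}\qquad r\forces_S\varphi(\alpha,\dot Y).
\]
These classes form a coded sequence by comprehension, and each is open and dense below $p$. By distributivity, some $q\leq p$ belongs to all of them.

Using $\CC$ in $\V$, choose corresponding $S_\alpha$, $r_\alpha$ and $\dot Y_\alpha$, with the $S_\alpha$ pairwise disjoint outside $T$. The union $U$ of $T$ and the $S_\alpha$ is admissible, by the regularity of $\kappa$, or by replacement if $\kappa=\Ord$. The condition
\[
r=q\cup\bigcup_{\alpha<\lambda}r_\alpha\res(S_\alpha\setminus T)
\]
lies below every $r_\alpha$. So $(U,r)$ forces that the $\dot Y_\alpha$ form a coded sequence of witnesses.
\end{proof}

Since first-order class choice implies the class Fodor principle \cite{GHK21}, that principle holds in all these models. In particular, $\KM$ with the class Fodor principle does not prove $\CC_\omega$.

The theorem shows that $\CC$ is not finitely axiomatizable over $\KM$. The retagging lemma gives the stronger conclusion of theorem \ref{thm:summary}(1).

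\begin{corollary}
If $\KM$ is consistent, then for every $n\geq1$ there is a model of $\KM$ that satisfies all $\Sigma^1_n$ sentences provable in $\KM+\CC$, but in which $\CC_\omega$ fails.
\end{corollary}

\begin{proof}
Take first $\kappa=\infty$. By lemma \ref{lem:witness}(2) and the density argument for theorem \ref{thm:main}(1), the model of every generic chain satisfies $\KM+\CC$. So if $\sigma$ is a $\Sigma^1_n$ theorem of $\KM+\CC$, the trivial condition over the empty forest forces $\sigma$. By lemma \ref{lem:retag}, it does so also when $\kappa=\omega$. By lemmas \ref{lem:persist} and \ref{lem:truth}, $\sigma$ holds in the model of theorem \ref{thm:main} for $\kappa=\omega$.
\end{proof}

\section{Further separations}

Theorem \ref{thm:summary}(2) is the case $\kappa=\Ord$ of theorem \ref{thm:main}. We turn to closure under set quantifiers. Here we allow $n=0$.

\begin{theorem}\label{thm:closure}
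Let $n\geq0$ and $\kappa=\omega$, and let $\V^+$ be the model of a generic chain. In $\V^+$, the $\Sigma^1_k$ formulas are closed under set quantifiers for every $k\leq n$. But the formula
\[
\chi(R):\qquad\forall i{<}\omega\ \neg\theta_{n+1}(R_i)
\]
is not equivalent to any $\Sigma^1_{n+1}$ formula, even with parameters.
\end{theorem}

\begin{proof}
The first assertion is trivial for $n=0$. Otherwise it follows from lemma \ref{lem:closure}, since the proof of theorem \ref{thm:main}(1) applies to every generic chain.

Suppose that some pair $(T,p)$ forces $\forall R\,\bigl(\chi(R)\leftrightarrow\exists Y\pi(R,Y,\dot Z)\bigr)$, where $\pi$ is $\Pi^1_n$. Extend $T$ to $T'$ by adding new unmarked roots $t_i$, for $i<\omega$, and let $\dot R$ name $\langle F_{t_i}\mid i<\omega\rangle$. By lemma \ref{lem:marks}, $p\forces_{T'}\chi(\dot R)$. So there are an admissible extension $(U,M)$ of $T'$, a condition $r\leq p$ and a name $\dot Y$ with $r\forces_{U,M}\pi(\dot R,\dot Y,\dot Z)$.

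Since $M$ has only finitely many nodes of rank $n$, some $t_i$ has no marked child in $U$. Then $M'=M\cup\{t_i\}$ is an admissible tagging of $U$. It extends the tagging of $T$, and it agrees with $M$ on ranks at most $n$. By lemma \ref{lem:retag}, $r\forces_{U,M'}\pi(\dot R,\dot Y,\dot Z)$. This pair lies below $(T,p)$, so it forces $\chi(\dot R)$. But $t_i$ is now marked, so by lemma \ref{lem:marks} it also forces $\theta_{n+1}(\dot R_i)$, a contradiction.
\end{proof}

Since $\neg\theta_{n+1}$ is $\Sigma^1_{n+1}$, this proves theorem \ref{thm:summary}(3). Next we show that dependent choice at one level does not give countable choice at the next.

\begin{theorem}
If the model $\V$ of theorem \ref{thm:main} satisfies $\DC_\Ord$, then $\V^+$ satisfies $\DC_\Ord(\Sigma^1_n)$.
\end{theorem}

\begin{proof}
By choosing the witness for the leading existential quantifier along with each class, we reduce to formulas $\pi$ in $\Pi^1_{n-1}$. Suppose $p\forces_T\forall X\exists Y\pi(X,Y)$. Reserve disjoint proper classes $N_\beta$ of unused nodes, for $\beta\in\Ord$, leaving a proper class over.

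By $\DC_\Ord$ in $\V$, we construct a coded increasing sequence of harmless extensions $U_\beta$ of $T$, together with $\PP_{U_\beta}$-names $\dot Y_\beta$. At stage $\beta$, the union of $T$ and the earlier forests is harmless and hence admissible. Over it we have a name $\dot X_\beta$ for $\langle Y_\alpha\mid\alpha<\beta\rangle$. By lemmas \ref{lem:persist} and \ref{lem:witness}(1), this union has a harmless extension $U_\beta$, with its new nodes in $N_\beta$, and a name $\dot Y_\beta$ such that $p\forces_{U_\beta}\pi(\dot X_\beta,\dot Y_\beta)$.

The union $U$ of all the $U_\beta$ is harmless. By lemma \ref{lem:persist}, $(U,p)$ forces that $\langle\dot Y_\beta\mid\beta\in\Ord\rangle$ is a sequence of dependent choices. The theorem follows by genericity.
\end{proof}

Finally, we remove the parameter from \eqref{eq:instance} by coding it into the sets. We use three known results.
\begin{itemize}
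\item Tame class forcing over a countable model of $\KM$ preserves $\KM$ and satisfies the forcing theorem \cite{Ant18}. Its forcing relation for each first-order formula is first-order definable from the forcing and the names (see \cite[\S4]{GHK21}).
\item Under GCH, Easton products are tame, preserve cardinals and realize the prescribed values of the continuum function \cite{Eas70}.
\item Adding a Cohen real and then forcing with a countably closed poset adds no new subset of a regular uncountable cardinal all of whose proper initial segments lie in the ground model. This is a case of the Key Lemma of \cite{Ham01}.
\end{itemize}

\begin{theorem}\label{thm:lightface}
If $\ZFC$ with an inaccessible cardinal is consistent, then for every $n\geq1$ there is a model of $\KM+\CC(\Sigma^1_n)$ in which $\CC_\omega$ fails for a $\Pi^1_n$ formula without parameters.
\end{theorem}

\begin{proof}
Let $N$ be a countable model of $\ZFC+V{=}L$ in which $\delta$ is inaccessible, and let $\V=\langle V_\delta,\in,V_{\delta+1}\rangle^N$. Build $\V^+$ as in theorem \ref{thm:main}, with $\kappa=\omega$. Each $G_j$ is generic over $N$ for ${<}\delta$-distributive forcing, and the classes of $\V[G_j]$ are exactly the subsets of $V_\delta^N$ in $N[G_j]$. Using the canonical enumeration of $L$, code the parameter of \eqref{eq:instance} by a class of ordinals $Z\in\Cl[G_0]$.

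Now force over $\V^+$. First add a Cohen real, and then, in that extension, force with the Easton product adding $\aleph_{\omega\cdot\alpha+3}$ Cohen subsets of $\aleph_{\omega\cdot\alpha+1}$ for each $\alpha\in Z$. The second step is countably closed. The extension $\V^+[K]$ satisfies $\KM$, and in it $Z$ is defined without parameters as the class of $\alpha$ such that GCH fails at $\aleph_{\omega\cdot\alpha+1}$. In the rest of the proof, $\forces$ refers to this forcing over $\V^+$.

We check that $\CC(\Sigma^1_n)$ is preserved. A condition forces $\exists Y\pi$ exactly when densely many conditions below it force $\pi(\dot Y)$ for some $\dot Y$. So by lemma \ref{lem:closure} and induction on $k\leq n$, forcing a $\Sigma^1_k$ or $\Pi^1_k$ formula is a relation of the same complexity in $\V^+$. Suppose $\forall x\exists Y\pi(x,Y)$ holds in the extension, with $\pi$ in $\Pi^1_{n-1}$. In $\V^+$, for each condition $q$ and set name $\dot x$ for which it is possible, choose a class name $\dot Y_{q,\dot x}$ with $q\forces\pi(\dot x,\dot Y_{q,\dot x})$. The values of these names form a coded family containing a witness for every $x$. Comprehension and global choice select one for each $x$.

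Every class of $\V^+[K]$ lies in some $N[G_j][K]$. By the Key Lemma, applied over $N[G_j]$ to $\delta$, the classes of $\V^+$ are exactly those classes $X\subseteq L$ of $\V^+[K]$ such that $X\cap L_\alpha\in L$ for all $\alpha$. This is a parameter-free first-order property of $X$. So the assertion ``$H$ and $C$ are classes of $\V^+$ that satisfy \eqref{eq:instance} for $i$ there'' is expressed in $\V^+[K]$ by a parameter-free $\Pi^1_n$ formula. It has witnesses for every $i<\omega$.

Suppose $\dot W$ names a coded sequence of such witnesses, each pair $H,C$ being coded as one class. For each $i$, some $q\in K$ forces $\dot W_i$ to equal a particular class of $\V^+$, which must be $Y_{i,q}=\{x\mid q\forces\check x\in\dot W_i\}$. The classes $Y_{i,q}$ thus form a coded family in $\V^+$ containing a witness to \eqref{eq:instance} for every $i$. Comprehension and global choice in $\V^+$ then give a coded sequence of witnesses, which we showed to be impossible.
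\end{proof}

\section{Questions}

Theorem \ref{thm:lightface} changes the sets, whereas theorem \ref{thm:main} uses a class parameter.

\begin{question}
For $n\geq 1$, does every countable model of $\KM+\CC$ have an extension with the same sets that satisfies $\KM+\CC(\Sigma^1_n)$ and in which a parameter-free instance of $\CC_\omega(\Pi^1_n)$ fails?
\end{question}

In the models of theorem \ref{thm:closure}, class choice and closure under set quantifiers first fail at the same level.

\begin{question}
If a model of $\KM$ has the $\Sigma^1_n$ formulas closed under set quantifiers for every $n$, must it satisfy $\CC$?
\end{question}

\end{document}
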